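\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\untw}{untw}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Map}{Map}
\newcommand{\decomp}{\mathsf{Decomp}}
\newcommand{\sset}{\mathsf{sSet}}
\newcommand{\Psh}{\mathsf{Psh}}
\newcommand{\RFib}{\mathsf{RFib}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\op}{^{\mathrm{op}}}

\title{CULF maps are presheaves of edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a direct proof of the Kock--Spivak theorem
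  $\decomp_{/\D}\simeq\Psh(\tw\D)$. The decomposition space attached to a
  presheaf is defined by one formula, and the theorem follows by substituting
  into it.
\end{abstract}

\section{Introduction}

The decomposition spaces of G\'alvez, Kock, and Tonks~\cite{GKT}, or unital
$2$-Segal spaces of Dyckerhoff and Kapranov~\cite{DK}, are simplicial objects
whose edges can be taken apart coherently, even if they cannot be composed.
A map between them is CULF when each way of taking apart the image of an edge
lifts uniquely. Working with simplicial sets, Kock and Spivak~\cite{KS}
identified the slices of the resulting category $\decomp$ as presheaf toposes.
The purpose of this note is to give a short and elementary proof of their
result.

\medskip\noindent
\textbf{Main Theorem} (Theorem~\ref{thm.main}).
\emph{Let $\D$ be a decomposition space. Passing to twisted arrow categories
gives an equivalence
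\[
  \decomp_{/\D}\xrightarrow{\ \sim\ }\Psh(\tw\D),
\]
natural in $\D$.}
\medskip

The objects of $\tw\D$ are the edges of $\D$, and each $3$-simplex of $\D$ is
an arrow from its middle edge to its long edge. The equivalence takes
$\E\to\D$ to the presheaf whose value at an edge is the set of edges above it.
To go back from a presheaf $P$, we take as $n$-simplices the pairs $(x,a)$,
with $x$ an $n$-simplex of $\D$ and $a$ an element of $P$ at the long edge
of $x$. A monotone map $f\colon[m]\to[n]$ acts by
\[
  f^*(x,a)=\bigl(f^*x,\ a\cdot x_{0,f(0),f(m),n}\bigr),
\]
where the subscripts select a $3$-simplex of $x$. The three things to check
are that this is a simplicial set CULF over $\D$, that it gives back $P$, and
that it gives back $\E$. Each takes a few lines.

The inverse functor itself is due to Kock and Spivak. They obtain it by pulling
back along a functor $\lambda$ from the category of elements of $\D$ to
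$\tw\D$, which they trace to Thomason, and the formula above is what results
from unwinding their description~\cite[Remarks 3.4 and 3.10]{KS}. The
simplification is in the proof that it is inverse. Most of the work
in~\cite{KS} goes into recovering $P$. This is done by comparing two simplicial
sets in all degrees, through their categories of elements, and it requires
relating $\lambda$ to the last-vertex map of the edgewise subdivision. We
compare the two \emph{presheaves} instead, so that only the middle edge of a
$3$-simplex $t$ has to be computed. For that face the formula reads
$a\cdot t_{0123}$, and $t_{0123}$ is $t$. With this step gone, categories of
elements and the last-vertex map are no longer needed anywhere.

Hackney and Kock~\cite{HK} extended the theorem to all simplicial spaces, with
two proofs. The first develops that of~\cite{KS}, using the comprehensive
factorization system and finality of the last-vertex map. The second uses both
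adjoints of edgewise subdivision and a factorization system of ambifinal and
CULF maps. Closely related is Riva's recent description of the twisted arrow
$\infty$-category as a localization of the category of elements
\cite[Theorem 2.6 and Proposition 2.8]{Riva}, proved with relative nerves and
localization at last-vertex maps. Our proof uses none of these tools. Beyond
the definitions, it assumes only the Segal characterization of nerves and the
correspondence between discrete fibrations and presheaves. It is a computation
with sets, but the idea of testing in the lowest degree also applies to spaces:
in Section~\ref{sec.spaces}, which the Main Theorem does not depend on, we use
it to reduce the second proof of~\cite{HK} to three paragraphs.

For ordinary categories, the passage from CULF functors to presheaves on the
twisted arrow category is older, and is due to Lamarche and to Bunge and
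Niefield~\cite{BN}; see also Johnstone~\cite{J}.

\section{Preliminaries}

Everything in this section is known \cite{GKT,KS,BOORS}. We include the
arguments so that the whole proof is on the page.

\paragraph{Simplicial sets.}
We write a monotone map $f\colon[m]\to[n]$ as its list of values
$(f(0),\dots,f(m))$, and for an $n$-simplex $x$ of a simplicial set we put
\[
  x_{f(0),\dots,f(m)}=f^*x,
\]
often omitting the commas. The \emph{long edge} of $x$ is $x_{0n}$; for $n=0$
this is the degenerate edge $x_{00}$. The \emph{middle edge} of a $3$-simplex
$t$ is $t_{12}$.

\paragraph{Decomposition spaces.}
The map $f$ is \emph{active} if $f(0)=0$ and $f(m)=n$, and \emph{inert} if it
is the inclusion of a subinterval. An active map $[m]\to[n]$ and an inert map
$[m]\to[m']$ have a pushout $[n']$ in $\Delta$, obtained from $[m']$ by
replacing the subinterval $[m]$ with $[n]$. The map $[m']\to[n']$ is again
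active. A simplicial set $X$ is a \emph{decomposition space} if
$X_{n'}\to X_{m'}\times_{X_m}X_n$ is bijective for each such pushout.

\paragraph{CULF maps.}
A simplicial map $F\colon Y\to X$ is \emph{CULF} if its naturality square at
each active map is a pullback. An active $f\colon[m]\to[n]$ satisfies
$f\circ(0,m)=(0,n)$, so by cancellation of pullbacks it is enough to test the
active maps $(0,n)$. Thus $F$ is CULF if and only if
\begin{equation}\label{eqn.culf}
  Y_n\longrightarrow X_n\times_{X_1}Y_1,\qquad y\longmapsto(Fy,\,y_{0n})
\end{equation}
is bijective for every $n\geq0$.

Decomposition spaces and CULF maps form a category $\decomp$. If $F$ is CULF
and $X$ is a decomposition space, then so is $Y$, since for a pushout as above
\[
  Y_{n'}\;\cong\;Y_{m'}\times_{X_{m'}}X_{n'}
  \;\cong\;Y_{m'}\times_{X_m}X_n
  \;\cong\;Y_{m'}\times_{Y_m}Y_n .
\]
By cancellation again, if $F$ and $F\circ H$ are CULF, then so is $H$. Hence
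$\decomp_{/\D}$ is the full subcategory of $\sset_{/\D}$ spanned by the CULF
maps.

\paragraph{Right fibrations and presheaves.}
We write presheaves as right actions: for an arrow $t\colon c'\to c$ of a small
category $\C$ and $a\in P(c)$, we have $a\cdot t\in P(c')$, with
$a\cdot\id=a$ and $(a\cdot t)\cdot s=a\cdot(t\circ s)$. A functor to $\C$ is a
\emph{right fibration}, or discrete fibration, if for each $t\colon c'\to c$
and each object $a$ over $c$ there is exactly one arrow over $t$ with
codomain~$a$. Defining $a\cdot t$ to be the domain of that arrow makes the
fibers into a presheaf. This gives the usual equivalence
$\RFib_{/\C}\simeq\Psh(\C)$.

\paragraph{Twisted arrow categories.}
The \emph{edgewise subdivision} $\sd X$ is the restriction of $X$ along the
functor $[k]\mapsto[k]\op\star[k]=[2k+1]$. So a $k$-simplex of $\sd X$ is an
element $x\in X_{2k+1}$, and its $i$th vertex is the edge $x_{k-i,\,k+1+i}$.

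\begin{lemma}\label{lemma.tw}
  If $\D$ is a decomposition space, $\sd\D$ is the nerve of a category
  $\tw\D$. Its objects are the edges of $\D$, and its arrows are the
  $3$-simplices $t\colon t_{12}\to t_{03}$. For $e\in\D_1$ and $u\in\D_5$ we
  have
  \begin{equation}\label{eqn.rules}
    e_{0011}=\id_e
    \qquad\text{and}\qquad
    u_{0145}\circ u_{1234}=u_{0235}.
  \end{equation}
\end{lemma}

\begin{proof}
  Restricting a $(k+1)$-simplex of $\sd\D$ to its initial $k$-simplex and its
  last edge is the map
  \[
    \D_{2k+3}\longrightarrow\D_{2k+1}\times_{\D_1}\D_3,\qquad
    x\longmapsto(x_{1,2,\dots,2k+2},\ x_{0,1,2k+2,2k+3}).
  \]
  It is bijective, by the decomposition axiom for the active map
  $(0,2k+1)\colon[1]\to[2k+1]$ and the inert map $(1,2)\colon[1]\to[3]$. The
  Segal condition follows by induction on $k$. The two equations record the
  degeneracy of the vertex $e$ and the three faces of the $2$-simplex $u$ of
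  $\sd\D$.
\end{proof}

A CULF map $F\colon\E\to\D$ therefore induces a functor $\tw\E\to\tw\D$, and
the case $n=3$ of \eqref{eqn.culf} says that this functor is a right fibration.
This defines $\tw_\D\colon\decomp_{/\D}\to\RFib_{/\tw\D}$. We write $\fib\E$
for the corresponding presheaf. Its value at $e$ is the set of edges of $\E$
over $e$, and its action is determined by
\begin{equation}\label{eqn.action}
  z_{03}\cdot Fz=z_{12}\qquad\text{for all }z\in\E_3 .
\end{equation}

\section{From presheaves to CULF maps}

Let $\D$ be a decomposition space and $P$ a presheaf on $\tw\D$. Put
\[
  (\untw P)_n=\{(x,a)\mid x\in\D_n,\ a\in P(x_{0n})\},
\]
and for $f\colon[m]\to[n]$ put
\begin{equation}\label{eqn.formula}
  f^*(x,a)=\bigl(f^*x,\ a\cdot x_{0,f(0),f(m),n}\bigr).
\end{equation}
This lies in $(\untw P)_m$, because $x_{0,f(0),f(m),n}$ is an arrow from the
long edge of $f^*x$ to the long edge of $x$.

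\begin{lemma}\label{lemma.untw}
  Formula \eqref{eqn.formula} makes $\untw P$ a simplicial set, and the
  projection $(x,a)\mapsto x$ is a CULF map $\untw P\to\D$.
\end{lemma}

\begin{proof}
  By \eqref{eqn.rules}, the arrow $x_{0,0,n,n}$ is an identity. Hence
  \begin{equation}\label{eqn.active}
    f^*(x,a)=(f^*x,a)\qquad\text{when $f$ is active},
  \end{equation}
  and in particular identity maps act trivially. Given arbitrary maps
  $g\colon[k]\to[m]$ and $f\colon[m]\to[n]$, consider the $5$-simplex
  \[
    u=x_{0,\,f(0),\,fg(0),\,fg(k),\,f(m),\,n}.
  \]
  Then, again by \eqref{eqn.rules},
  \[
    g^*f^*(x,a)
    =\bigl(g^*f^*x,\ (a\cdot u_{0145})\cdot u_{1234}\bigr)
    =\bigl((fg)^*x,\ a\cdot u_{0235}\bigr)
    =(fg)^*(x,a).
  \]
  So $\untw P$ is a simplicial set over $\D$. By \eqref{eqn.active}, the map
  \eqref{eqn.culf} for the projection is $(x,a)\mapsto(x,(x_{0n},a))$, which is
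  a bijection.
\end{proof}

A map of presheaves $\varphi$ commutes with the actions, so
$(x,a)\mapsto(x,\varphi a)$ is a simplicial map over $\D$. We thus have a
functor $\untw\colon\Psh(\tw\D)\to\decomp_{/\D}$.

\section{Proof of main theorem}

\begin{theorem}[Kock--Spivak]\label{thm.main}
  Let $\D$ be a decomposition space. The functors
  \[
    \fib\colon\decomp_{/\D}\rightleftarrows\Psh(\tw\D)\,:\!\untw
  \]
  are mutually inverse equivalences. Thus
  $\tw_\D\colon\decomp_{/\D}\to\RFib_{/\tw\D}$ is an equivalence, and it is
  natural in $\D$.
\end{theorem}

\begin{proof}
  Let $P$ be a presheaf. The edges of $\untw P$ over $e$ are the pairs $(e,a)$
  with $a\in P(e)$. By \eqref{eqn.formula}, a $3$-simplex $(t,a)$ has long edge
  $(t_{03},a)$ and middle edge $(t_{12},\,a\cdot t_{0123})$. Since
  $t_{0123}=t$, equation \eqref{eqn.action} reads
  \[
    (t_{03},a)\cdot t=(t_{12},\,a\cdot t).
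  \]
  So $(e,a)\mapsto a$ is an isomorphism of presheaves $\fib\untw P\cong P$,
  natural in $P$.

  Let $F\colon\E\to\D$ be CULF. The maps
  \[
    \eta\colon\E_n\longrightarrow(\untw\fib\E)_n,\qquad
    y\longmapsto(Fy,\,y_{0n})
  \]
  are the bijections \eqref{eqn.culf}; they lie over $\D$ and are natural in
  $\E$. For $f\colon[m]\to[n]$, equation \eqref{eqn.action} with
  $z=y_{0,f(0),f(m),n}$ gives
  \[
    f^*\eta(y)=(f^*Fy,\ z_{03}\cdot Fz)=(Ff^*y,\ z_{12})=\eta(f^*y).
  \]
  So $\eta$ is an isomorphism $\E\cong\untw\fib\E$ in $\decomp_{/\D}$.

  Finally, a CULF map $G\colon\D\to\D'$ acts on the two slices by composition
  with $G$ and with $\tw G$. Naturality in $\D$ is the equation
  $\tw(G\circ F)=\tw G\circ\tw F$.
\end{proof}

\begin{remark}
  The equivalence also respects pullback along any simplicial map
  $G\colon\D'\to\D$ between decomposition spaces. Indeed, the $n$-simplices of
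  both $\D'\times_\D\untw P$ and $\untw((\tw G)^*P)$ are the pairs $(x,a)$ with
  $x\in\D'_n$ and $a\in P(Gx_{0n})$, and \eqref{eqn.formula} gives the same
  operators on both.
\end{remark}

\section{From sets to spaces}\label{sec.spaces}

We finish with the theorem of Hackney and Kock. In this section we work in the
$\infty$-category of simplicial spaces. A map $Y\to X$ is CULF if the maps
\eqref{eqn.culf} are equivalences, and $R\to B$ is a right fibration if the
maps $R_n\to B_n\times_{B_0}R_0$ given by the last vertex are equivalences.

A formula on elements no longer defines a simplicial object, so we follow the
second proof in~\cite{HK} and use the right adjoint of $\sd$. That this adjoint
takes right fibrations to CULF maps is also from~\cite{HK}. What we shorten is
the treatment of the unit and counit, which needs neither the left adjoint of
$\sd$ nor a factorization system. We use two standard facts. A
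colimit-preserving functor between presentable $\infty$-categories has a right
adjoint \cite[Corollary 5.5.2.9]{HTT}. For a right fibration over the nerve of
a poset with a greatest element, evaluation at that element is an equivalence
from the space of sections to the fiber; this is a case of the Yoneda
lemma~\cite{KV}.

\begin{theorem}[Hackney--Kock]
  For any simplicial space $X$, edgewise subdivision is an equivalence from
  CULF maps over $X$ to right fibrations over $\sd X$.
\end{theorem}

\begin{proof}
  The last vertex of a simplex of $\sd Y$ is the long edge of the corresponding
  simplex of $Y$, so $\sd$ takes CULF maps to right fibrations. By the
  definitions, a morphism between CULF maps over $X$ is invertible once it is
  so in degree $1$, and a morphism between right fibrations over $\sd X$ is
  invertible once it is so in degree $0$.

  As a functor from all simplicial spaces over $X$ to those over $\sd X$,
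  subdivision preserves colimits, so it has a right adjoint $U$. Let
  $R\to\sd X$ be a right fibration. Since $\sd\Delta[n]$ is the nerve of the
  poset of subintervals of $[n]$, with greatest element $(0,n)$, the fiber of
  $UR$ over $x\colon\Delta[n]\to X$ is
  \begin{equation}\label{eqn.fiber}
    (UR)_x\;\simeq\;\Map_{/\sd X}(\sd\Delta[n],R)\;\simeq\;R_{x_{0n}},
  \end{equation}
  by evaluation at $(0,n)$. Subdivisions of active maps preserve the greatest
  element, so active maps induce equivalences on these fibers. Thus $UR\to X$
  is CULF.

  For $n=1$, the map \eqref{eqn.fiber} is the degree-$0$ part of the counit
  $\varepsilon_R\colon\sd UR\to R$ on the fiber over $x$. Hence $\varepsilon_R$
  is invertible. If $Y\to X$ is CULF, the triangle identity
  $\varepsilon_{\sd Y}\circ\sd\eta_Y\simeq\id$ now shows that $\sd\eta_Y$ is
  invertible. So the unit $\eta_Y\colon Y\to U\sd Y$ is invertible in
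  degree~$1$, and therefore invertible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BOORS}
J.~E. Bergner, A.~M. Osorno, V.~Ozornova, M.~Rovelli, and C.~I. Scheimbauer.
The edgewise subdivision criterion for $2$-Segal objects.
\emph{Proc. Amer. Math. Soc.} 148 (2020), 71--82.

\bibitem{BN}
M.~Bunge and S.~Niefield.
Exponentiability and single universes.
\emph{J. Pure Appl. Algebra} 148 (2000), 217--250.

\bibitem{DK}
T.~Dyckerhoff and M.~Kapranov.
\emph{Higher Segal Spaces}.
Lecture Notes in Mathematics 2244, Springer, 2019.

\bibitem{GKT}
I.~G\'alvez-Carrillo, J.~Kock, and A.~Tonks.
Decomposition spaces, incidence algebras and M\"obius inversion I: basic theory.
\emph{Adv. Math.} 331 (2018), 952--1015.

\bibitem{HK}
P.~Hackney and J.~Kock.
Culf maps and edgewise subdivision.
With an appendix coauthored with J.~Steinebrunner. arXiv:2210.11191.

\bibitem{J}
P.~Johnstone.
A note on discrete Conduch\'e fibrations.
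\emph{Theory Appl. Categ.} 5 (1999), 1--11.

\bibitem{KV}
D.~Kazhdan and Y.~Varshavsky.
Yoneda lemma for complete Segal spaces.
\emph{Funct. Anal. Appl.} 48 (2014), 81--106.

\bibitem{KS}
J.~Kock and D.~I. Spivak.
Decomposition-space slices are toposes.
\emph{Proc. Amer. Math. Soc.} 148 (2020), 2317--2329.
Numbering as in arXiv:1807.06000.

\bibitem{HTT}
J.~Lurie.
\emph{Higher Topos Theory}.
Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem{Riva}
L.~Riva.
Some equivalent characterizations of the twisted arrow category.
arXiv:2612.13641.

\end{thebibliography}

\end{document}
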